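# A one-step proof of the moment bounds and limit theorems for stochastic approximation under (DV3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borkar, Chen, Devraj, Kontoyiannis and Meyn proved that stochastic approximation with parameter-dependent Markov noise is bounded in $L_4$ under the drift condition (DV3), stability of the ODE at infinity, and a smallness condition. They deduced central limit theorems with convergence of moments. We give a short proof of the moment bound from two scalar one-step inequalities. It needs no smallness condition and gives every moment. The same two inequalities give the rate of convergence, from which the limit theorems follow quickly.

## 1. Results

### 1.1 Setting

Let $\theta_n\in\mathbb R^d$, let $\Phi_n$ take values in a Polish space $\mathsf X$, and let $\mathcal F_n$ be the history up to time $n$. From an arbitrary fixed initial condition,
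$$\theta_{n+1}=\theta_n+\alpha_{n+1}f(\theta_n,\Phi_{n+1}),\qquad \mathsf P(\Phi_{n+1}\in\cdot\mid\mathcal F_n)=P_{\theta_n}(\Phi_n,\cdot).$$
Each kernel $P_\theta$ has an invariant probability $\pi_\theta$. Write $f_\theta=f(\theta,\cdot)$ and $\bar f(\theta)=\pi_\theta(f_\theta)$. The *mean flow* is $\dot\vartheta=\bar f(\vartheta)$. Constants $c,C>0$ may change from line to line, but never depend on $n,\theta,x$.

**(H1) Steps.** $0<\alpha_n\le1$, $\alpha_n\to0$, and $\alpha_{n+1}^{-1}-\alpha_n^{-1}$ has a finite limit $\gamma$. (Then $\gamma\ge0$ and $\sum\alpha_n=\infty$.)

**(H2) Minorization.** There are $s:\mathsf X\to(0,1]$ and a probability $\nu$ such that $R_\theta:=\sum_{k\ge0}2^{-k-1}P_\theta^k$ satisfies $R_\theta(x,\cdot)\ge s(x)\nu(\cdot)$ for all $\theta,x$.

**(H3) Drift condition (DV3).** There are functions $V\ge0$, $W\ge1$ and a constant $b>0$ with $P_\theta e^V\le e^{V-W+bs}$ for all $\theta$. The function $V$ is bounded on each set $\{W\le r\}$. We write $v=e^V$.

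**(H4) Lipschitz bounds.** For some function $L\le CW$,
$$|f_0|\le L,\qquad |f_\theta-f_{\theta'}|\le L|\theta-\theta'|.$$
With $H=1+V$, every measurable $g$ with $|g|\le H$ satisfies
$$|(P_\theta-P_{\theta'})g|\le \frac{C|\theta-\theta'|}{1+|\theta|+|\theta'|}\,H.$$

**(H5) ODE at infinity.** The limit $\bar f_\infty(\theta)=\lim_{r\to\infty}\bar f(r\theta)/r$ exists for each $\theta$, and $\dot\vartheta=\bar f_\infty(\vartheta)$ is globally asymptotically stable.

All of these are contained in assumptions (DV3) and (A1)–(A3) of [1].

**Theorem A (main theorem).** *Under (H1)–(H5), for every $p>0$,*
$$\sup_n\mathsf E\big[(1+|\theta_n|)^p\,e^{V(\Phi_{n+1})}\big]<\infty .$$

For the limit theorems, suppose the mean flow $\phi_t$ has an equilibrium $\theta^*$. Let $\Phi^*$ be the stationary chain with kernel $P_{\theta^*}$, and put
$$\Sigma=\lim_n\frac1n\operatorname{Cov}\Big(\sum_{k=1}^nf(\theta^*,\Phi_k^*)\Big).$$
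Let $\tau_k=\alpha_1+\dots+\alpha_k$. Let $Z^n$ be the piecewise linear process whose value at time $\tau_k-\tau_n$, for $k\ge n$, is $(\theta_k-\phi_{\tau_k-\tau_n}(\theta_n))/\sqrt{\alpha_k}$.

**Theorem B.** *Assume (H1)–(H5). Suppose that $\theta^*$ is globally asymptotically stable for the mean flow, that $\bar f(\theta)=A(\theta-\theta^*)+O(|\theta-\theta^*|^2)$, and that $F=A+\frac\gamma2I$ is Hurwitz. Put $z_n=(\theta_n-\theta^*)/\sqrt{\alpha_n}$.*

*(a) $\sup_n\mathsf E|z_n|^p<\infty$ for every $p>0$.*

*(b) $Z^n\Rightarrow X$, where $dX=FX\,dt+\Sigma^{1/2}dB$, $X(0)=0$, and $B$ is standard Brownian motion.*

*(c) $z_n\Rightarrow N(0,\Sigma_\Theta)$, where $F\Sigma_\Theta+\Sigma_\Theta F^\top+\Sigma=0$. Expectations of all continuous functions of polynomial growth converge. In particular, $\mathsf E z_nz_n^\top\to\Sigma_\Theta$.*

*(d) Let $\alpha_n=n^{-\rho}$ with $\frac12<\rho<1$, and put $\bar z_n=n^{-1/2}\sum_{k=1}^n(\theta_k-\theta^*)$. Then $\bar z_n\Rightarrow N(0,A^{-1}\Sigma A^{-\top})$ and $\mathsf E\bar z_n\bar z_n^\top\to A^{-1}\Sigma A^{-\top}$.*

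### 1.2 Previous work

Theorem 2 of [1] is the case $p=4$ of Theorem A. It also assumes $\sum\alpha_n^2<\infty$ and a smallness condition (A4): either $L=o(W)$, or $4T_{\mathsf r}\sup(L/W)<1$, where $T_{\mathsf r}$ is a relaxation time of the ODE at infinity.

The proof in [1] cuts time into blocks and rescales the iterates on each block. It compares them with an ODE in conditional $L_4$, using Burkholder's inequality and a multiplicative estimate for the chain. It then builds a Lyapunov function at the ends of the blocks. Together with almost sure convergence, this takes more than twenty lemmas and propositions (Appendices A.1–A.4). The $L_4$ bound on $z_n$ requires a second block analysis.

Lauand and Meyn [2] adapt those arguments to all moments, for $L=o(W)$ and steps $\alpha_0n^{-\rho}$ with $0<\rho<1$. I know of no other proof at this level of generality. Related results have narrower scope:

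- Durmus et al. [3] treat linear recursions with parameter-independent noise.
- Haque and Maguluri [4] project the iterates when the noise is unbounded.
- Kong and Srikant [5] obtain quantitative limit theorems when the Lipschitz constant is uniform in the noise.
- Borkar and Meyn [6] introduced the ODE at infinity for martingale noise. Liu, Chen and Zhang [7] extend almost sure boundedness to a broad class of Markov noise.

### 1.3 What is new

**The proof.** Theorem A is proved from scratch in Sections 2–4, with three lemmas and one proposition. There are no blocks, rescaled iterates, pathwise ODE approximations or martingale inequalities.

Over a block, $|\theta|^p$ can grow by an exponential of a sum of values of $W$. Condition (DV3) controls this only when the exponent is small, which is why [1] needs (A4). Over a single step the growth factor is $(1+L)^p$, and the factor $e^{-W}$ in (DV3) dominates it for every $p$. To exploit this we use the Lyapunov function
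$$U(y_n)+\eta\,\alpha_{n+1}|\theta_n|^p\,v(\Phi_{n+1}).$$
Here $U$ is a Lyapunov function for the ODE, $y_n$ is the iterate with a Poisson correction, and $\eta$ is a small constant.

**The statements.** Theorem A removes (A4) and square summability, and covers all $p$. Theorem B gives Theorems 3–5 of [1] without (A4). Parts (a)–(c) also do without their step-size and global-rate condition (A5b). Section 7 recovers their Theorem 1, on almost sure convergence.

In (d), the range $\frac12<\rho<1$ is the one specified in the introduction of [1]. The matrix $\Sigma_\Theta$ is positive definite when $\Sigma$ is, but in general only semidefinite. We do not revisit the counterexample of [1] or its remainder estimate for averaging.

**Borrowed ideas.** The use of Poisson's equation is due to Métivier and Priouret [8], and correcting the iterate is the perturbed-state method [9]. The kernel in Lemma 1 is Nummelin's [10], used as in [1, 11]. Lemma 3 is a converse Lyapunov construction in the style of Massera [12]; Vidyasagar [13] used converse Lyapunov functions for martingale noise. A one-step Poisson-corrected drift, with a bounded Lipschitz constant, appears in [14]. Adding a $v$-weighted moment to the Lyapunov function is an idea of [1]. The new step is to give that moment a coefficient proportional to the step size, so that the estimate closes in one step.

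## 2. Removing the Markov noise

Write $a_n=\alpha_{n+1}$. By (H1),
$$a_n/a_{n+1}=1+\gamma a_n+o(a_n),\qquad |a_{n+1}-a_n|\le Ca_n^2. \tag{1}$$

The key consequence of (DV3) is that, for every $p\ge0$ and $\delta>0$,
$$(1+L)^p\,P_\theta v\le\delta v+C_{p,\delta}. \tag{2}$$
Indeed, the left side is at most $(1+CW)^pe^{b-W}v$. The coefficient of $v$ is bounded, and it is at most $\delta$ outside some set $\{W\le r\}$. On that set $v$ is bounded.

Taking $p=0$ gives $P_\theta v\le v/2+C$, and hence
$$P_\theta^kv\le2^{-k}v+C,\qquad \mathsf Ev(\Phi_n)\le C,\qquad\pi_\theta(v)\le C. \tag{3}$$
For the last bound, let $k\to\infty$ and then $m\to\infty$ in $\pi_\theta(v\wedge m)\le\pi_\theta((2^{-k}v+C)\wedge m)$.

Since $P_\theta v\ge1$, we also have $W\le V+b$. Thus $L\le C(1+V)\le C_\varepsilon v^\varepsilon$ for every $\varepsilon>0$.

**Lemma 1.** *The function $\bar f$ is Lipschitz. There are solutions $h_\theta$ of $h_\theta-P_\theta h_\theta=f_\theta-\bar f(\theta)$ such that, for every $\varepsilon\in(0,1]$,*
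$$|h_\theta|\le C(1+|\theta|)(1+V),\qquad |h_\theta-h_{\theta'}|\le C_\varepsilon|\theta-\theta'|\,v^\varepsilon .$$
*The same bounds hold for $\psi_\theta:=P_\theta h_\theta=h_\theta-f_\theta+\bar f(\theta)$.*

*Proof.* Fix $\theta$ and omit it from $P,R,\pi$. Define the nonnegative kernels
$$Q=R-s\otimes\nu,\qquad G=\sum_{k\ge0}Q^kR.$$

*Bounds on $G$.* Since $s=1-Q1$, telescoping gives $\sum_kQ^ks\le1$. Since $Rs\le Qs+s$, we get $Gs\le2$.

Suppose $0\le\ell\le Cv$, $w\ge0$ and $P\ell\le\ell-w+Ks$ for a constant $K\ge 0$. The identity $2R=I+RP$ gives
$$Rw\le\ell-R\ell+KRs\le\ell-Q\ell+KRs.$$
Apply $Q^k$ and sum to obtain $Gw\le\ell+2K$.

By Jensen's inequality and (H3),
$$PV\le V-W+bs,\qquad Pv^\varepsilon\le v^\varepsilon e^{\varepsilon(bs-W)}\le e^{-\varepsilon}v^\varepsilon+Cs.$$
The last inequality is clear where $W\ge b+1$. Elsewhere, $v$ is bounded and $e^{\varepsilon bs}\le1+Cs$. Therefore, uniformly in $\theta$,
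$$GW\le V+2b,\qquad Gv^\varepsilon\le C_\varepsilon v^\varepsilon. \tag{4}$$

*Poisson's equation.* Work among functions bounded by a multiple of $v$. They are $\nu$-integrable because $s\,\nu(v)\le Rv$. If $\pi(g)=0$, we claim that $h=Gg$ is the unique such function with
$$h-Ph=g,\qquad\nu(h)=0. \tag{5}$$
Since $R=(2I-P)^{-1}$, the first equation is equivalent to $h=Qh+Rg+s\,\nu(h)$. The function $h=Gg$ satisfies $h=Qh+Rg$. Integrating this against $\pi$ gives $\pi(s)\nu(h)=0$, so $h$ solves (5). The difference $e$ of two solutions satisfies $e=Q^ke$ for all $k$. It vanishes because $Q^kv\le2Q^kRv\to0$ pointwise, by (4).

*Dependence on $\theta$.* Put $h_\theta=G(f_\theta-\bar f(\theta))$. The first bound of the lemma follows from (3) and (4). Subtracting two Poisson equations gives
$$(I-P_\theta)(h_\theta-h_{\theta'})=g-[\bar f(\theta)-\bar f(\theta')],\qquad g:=f_\theta-f_{\theta'}+(P_\theta-P_{\theta'})h_{\theta'}.$$
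By (H4), $|g|\le C|\theta-\theta'|(1+V)$. Integration against $\pi_\theta$ gives $\bar f(\theta)-\bar f(\theta')=\pi_\theta(g)$, so $\bar f$ is Lipschitz. By uniqueness, $h_\theta-h_{\theta'}=G(g-\pi_\theta(g))$, and (4) gives the second bound. ∎

Define the corrected iterate and a martingale difference sequence by
$$y_n=\theta_n+a_n\psi_{\theta_n}(\Phi_n),\qquad \zeta_{n+1}=h_{\theta_n}(\Phi_{n+1})-\psi_{\theta_n}(\Phi_n).$$

**Lemma 2.** *We have*
$$y_{n+1}=y_n+a_n\bar f(y_n)+a_n\zeta_{n+1}+a_n^2r_{n+1}, \tag{6}$$
*and there are random variables $\xi_{n+1}\ge1$ such that, for every $p\ge1$,*
$$|\psi_{\theta_n}(\Phi_n)|+|\zeta_{n+1}|+|r_{n+1}|\le(1+|\theta_n|)\xi_{n+1},\qquad \mathsf E[\xi_{n+1}^p\mid\mathcal F_n]\le C_p\mathsf E[v(\Phi_{n+1})\mid\mathcal F_n]. \tag{7}$$

*Proof.* Write $x=\Phi_{n+1}$. Substituting $f_\theta=\bar f(\theta)+h_\theta-\psi_\theta$ in the recursion gives (6), with
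$$a_n^2r_{n+1}=a_n[\bar f(\theta_n)-\bar f(y_n)]+a_{n+1}[\psi_{\theta_{n+1}}(x)-\psi_{\theta_n}(x)]+(a_{n+1}-a_n)\psi_{\theta_n}(x).$$
Let $\xi_{n+1}$ be the least number at least $1$ satisfying the first inequality in (7). Note that
$$|\theta_{n+1}-\theta_n|\le a_nL(x)(1+|\theta_n|),\qquad \psi_{\theta_n}(\Phi_n)=\mathsf E[h_{\theta_n}(x)\mid\mathcal F_n].$$
Lemma 1, (1) and $Lv^{\varepsilon/2}\le C_\varepsilon v^\varepsilon$ therefore give
$$\xi_{n+1}\le C_\varepsilon\big(v^\varepsilon(x)+\mathsf E[v^\varepsilon(x)\mid\mathcal F_n]\big).$$
Take $\varepsilon=1/p$ and apply Jensen's inequality. ∎

## 3. A Lyapunov function for the ODE

Call $u:\mathbb R^d\to\mathbb R_+$ a *gauge* if $u(0)=0$, $u$ is $C^2$ away from $0$, and for $\theta\neq0$,
$$c|\theta|\le u(\theta)\le C|\theta|,\qquad|\nabla u(\theta)|\le C,\qquad|\nabla^2u(\theta)|\le C/|\theta|.$$
For $p\ge4$, the function $U=u^p$ is then $C^2$ on $\mathbb R^d$, with $|\nabla U|\le C|\theta|^{p-1}$ and $|\nabla^2U|\le C|\theta|^{p-2}$.

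**Lemma 3.** *Let $g$ be a Lipschitz vector field with $g(0)=0$ and flow $\varphi_t$. Suppose that for some $T$, $|\varphi_T(\theta)|\le|\theta|/2$ for all $\theta$. Then some gauge satisfies $\nabla u(\theta)\cdot g(\theta)\le-|\theta|/4$ for all $\theta\ne0$.*

*Proof.* Let $u_0(y)=\int_0^T|\varphi_t(y)|\,dt$. By Gronwall's inequality, $u_0$ is Lipschitz and comparable to $|y|$. For $0\le t\le1$,
$$u_0(\varphi_t(y))-u_0(y)=\Big(\int_T^{T+t}-\int_0^t\Big)|\varphi_r(y)|\,dr\le-\tfrac12t|y|+Ct^2|y|.$$
Take a smooth probability density $\kappa$ supported in the unit ball and a small $\varepsilon>0$. Set
$$u(\theta)=\int u_0(\theta+\varepsilon|\theta|w)\,\kappa(w)\,dw.$$
This function is comparable to $|\theta|$. For $\theta\ne0$ it equals $\int u_0(y)k(\theta,y)\,dy$, where
$$k(\theta,y)=(\varepsilon|\theta|)^{-d}\kappa\big((y-\theta)/(\varepsilon|\theta|)\big).$$
The kernel $k$ is smooth, is jointly homogeneous of degree $-d$, and vanishes for $|y|>2|\theta|$. Hence $|\nabla_\theta^jk|\le C_\varepsilon|\theta|^{-d-j}$ for $j=1,2$, so $u$ is a gauge.

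Replacing $\theta$ by $\theta+tg(\theta)$ moves the point $y=\theta+\varepsilon|\theta|w$ to within $C(\varepsilon t+t^2)|\theta|$ of $\varphi_t(y)$, with $C$ independent of $\varepsilon$ and $w$. Integrate in $w$, divide by $t$, and let $t\downarrow0$:
$$\nabla u(\theta)\cdot g(\theta)\le-\tfrac12(1-\varepsilon)|\theta|+C\varepsilon|\theta|.$$
Now choose $\varepsilon$ small. ∎

## 4. Two inequalities and the main theorem

Theorem A needs only the case $\beta=0$, with $D$ constant, of the following proposition.

**Proposition 4.** *Assume (H1)–(H4). Let $u$ be a gauge, $p\ge4$ and $U=u^p$. Suppose that a function $D\ge0$ satisfies*
$$\nabla U\cdot\bar f\le-\lambda U+D,\qquad \mathsf ED(y_n)\le Ca_n^\beta,$$
*where $0\le\beta\le p/2$ and $\lambda>\beta\gamma$. Then*
$$M_n:=\mathsf EU(y_n)\qquad\text{and}\qquad N_n:=\mathsf E\big[|\theta_n|^pv(\Phi_{n+1})\big]$$
*are finite and are $O(a_n^\beta)$.*

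*Proof.* **First inequality.** We have $|\theta_{n+1}|\le(1+L(\Phi_{n+1}))(|\theta_n|+a_n)$. Condition on $\mathcal F_{n+1}$, and use (2) with $\delta=2^{-p-2}$, together with (3):
$$N_{n+1}\le2^p\,\mathsf E\big[(|\theta_n|^p+a_n^p)(\delta v(\Phi_{n+1})+C)\big]\le\tfrac14N_n+C\,\mathsf E|\theta_n|^p+Ca_n^p .$$
Since $N_0<\infty$ and $\mathsf E|\theta_n|^p\le N_n$, every $N_n$ is finite. By (7),
$$\mathsf E|y_n-\theta_n|^p\le Ca_n^p(1+N_n).$$
So $M_n$ is finite too, and $\mathsf E|\theta_n|^p\le CM_n+Ca_n^p(1+N_n)$. Hence there is a constant $K$ such that, for large $n$,
$$N_{n+1}\le\tfrac12N_n+KM_n+Ka_n^p. \tag{8}$$

**Second inequality.** Abbreviate $\theta=\theta_n$, $y=y_n$, $a=a_n$, $\xi=\xi_{n+1}$, and put $m=a(1+|\theta|)$. By Lemma 2,
$$|y|\le(|\theta|+m)\xi,\qquad|y_{n+1}-y|\le Cm\xi,\qquad a^2|r_{n+1}|\le am\xi.$$
Taylor's formula and $a(|\theta|+m)\le2m$ give
$$U(y_{n+1})\le U(y)+a\nabla U(y)\cdot(\bar f(y)+\zeta_{n+1})+C(|\theta|+m)^{p-2}m^2\xi^p. \tag{9}$$
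Given $\varepsilon>0$, Young's inequality shows that for large $n$,
$$(|\theta|+m)^{p-2}m^2\le Ca^2\big(|\theta|^p+|\theta|^{p-2}+a^{p-2}\big)\le\varepsilon a|\theta|^p+C_\varepsilon a^{1+p/2}.$$
The term of (9) containing $\zeta_{n+1}$ is integrable and has mean zero. Take expectations, use (7) and (3), and rename $\varepsilon$. For every $\varepsilon>0$ and all large $n$,
$$M_{n+1}\le(1-\lambda a_n)M_n+\varepsilon a_nN_n+C_\varepsilon a_n^{1+\beta}. \tag{10}$$

**Combining them.** Choose $\varepsilon$ so that $\lambda':=\lambda-5\varepsilon K>\beta\gamma$, and put
$$J_n=M_n+4\varepsilon a_nN_n.$$
For large $n$ we have $4a_{n+1}\le5a_n$ and $\lambda'a_n\le\frac18$. Then (8) and (10) give
$$J_{n+1}\le(1-\lambda'a_n)M_n+\tfrac72\varepsilon a_nN_n+Ca_n^{1+\beta}\le(1-\lambda'a_n)J_n+Ca_n^{1+\beta}.$$
By (1), $j_n=J_n/a_n^\beta$ satisfies $j_{n+1}\le(1-ca_n)j_n+Ca_n\le\max(j_n,C/c)$ for large $n$. So $j_n$ is bounded, and $M_n=O(a_n^\beta)$. Finally, (8) and (1) give $N_{n+1}/a_{n+1}^\beta\le\frac34N_n/a_n^\beta+C$ for large $n$, so $N_n=O(a_n^\beta)$. ∎

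**Proof of Theorem A.** It suffices to treat $p\ge4$. The functions $\bar f(r\,\cdot)/r$ share a Lipschitz constant, so they converge uniformly on the unit sphere. Thus $\bar f_\infty$ is Lipschitz and positively homogeneous, and
$$\bar f(\theta)=\bar f_\infty(\theta)+o(|\theta|)\qquad\text{as }|\theta|\to\infty.$$
A globally asymptotically stable equilibrium attracts compact sets uniformly. By homogeneity, $\bar f_\infty$ therefore satisfies the hypothesis of Lemma 3. The resulting gauge has $\nabla u\cdot\bar f\le-|\theta|/8$ for large $|\theta|$. Hence, for constants $\lambda,D>0$,
$$\nabla U\cdot\bar f\le-\lambda U+D. \tag{11}$$
Proposition 4 with $\beta=0$ bounds $N_n$, and (3) bounds $\mathsf Ev(\Phi_{n+1})$. ∎

## 5. The rate: proof of Theorem B(a)

Translate so that $\theta^*=0$. This changes only the constants in the hypotheses. Fix $p\ge4$. We apply Proposition 4 twice more.

First, the mean flow satisfies $|\phi_t(\theta)|\le|\theta|/2$ for all $\theta$ once $t$ is large enough. This is checked in three regions:

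- For large $|\theta|$, (11) gives $U(\phi_t(\theta))\le e^{-\lambda t}U(\theta)+D/\lambda$.
- Near $0$, the flow is exponentially stable because $A=F-\frac\gamma2I$ is Hurwitz.
- The remaining compact annulus is attracted to $0$ uniformly.

Lemma 3 thus gives a gauge with $\nabla u\cdot\bar f\le-\mu u$ for some $\mu>0$. Choose $q\ge p$ with $q\mu>p\gamma/2$. Proposition 4 for $u^q$, with $\lambda=q\mu$, $D=0$ and $\beta=p/2$, gives
$$\mathsf E|y_n|^q\le Ca_n^{p/2}. \tag{12}$$

Next let $\Pi$ be the positive definite solution of $F^\top\Pi+\Pi F=-I$, and take the gauge $u(\theta)=(\theta^\top\Pi\theta)^{1/2}$. It satisfies
$$\nabla u(\theta)\cdot A\theta=-\frac\gamma2u(\theta)-\frac{|\theta|^2}{2u(\theta)}.$$
So, for some $\lambda>p\gamma/2$, the function $U=u^p$ satisfies $\nabla U\cdot\bar f\le-\lambda U$ near $0$. It therefore satisfies $\nabla U\cdot\bar f\le-\lambda U+C|\theta|^q$ everywhere. By (12), Proposition 4 applies with $\beta=p/2$ and gives $\mathsf E|\theta_n|^p\le Ca_n^{p/2}$. ∎

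## 6. The limit theorems: proof of Theorem B(b)–(d)

Keep $\theta^*=0$. Write $O_2$ and $o_2$ for bounds in $L_2$ norm. By (7) and part (a), the sequences $\zeta_k$, $r_k$, $\psi_{\theta_k}(\Phi_k)$ and $y_k/\sqrt{a_k}$ are bounded in every $L_p$. Since $|\bar f(y)-Ay|\le C|y|^2$ for all $y$, equation (6) becomes
$$y_{k+1}=(I+a_kA)y_k+a_k\zeta_{k+1}+O_2(a_k^2). \tag{13}$$

We use the following case of the martingale functional central limit theorem [15, Theorem 7.1.4]. Consider partial-sum processes of a martingale difference array. Suppose that, for each $t$, the conditional covariances summed up to time $t$ converge in probability to $t\Sigma$, and the summed fourth moments tend to zero. Then the processes converge weakly to $\Sigma^{1/2}B$.

### The conditional covariances

Since $f_0=h_0-\psi_0$, the sum $\sum_{k=1}^n f_0(\Phi_k^*)$ differs by $O_2(1)$ from the martingale with stationary increments $h_0(\Phi_k^*)-\psi_0(\Phi_{k-1}^*)$. So $\Sigma$ exists and is the covariance of one increment:
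$$\Sigma=\pi_0(h_0h_0^\top-\psi_0\psi_0^\top).$$
This is the matrix $\Sigma_\zeta^*$ of [1].

**Lemma 5.** *Let $c_{n,k}\ge0$ be deterministic and finitely supported in $k$, with $\sup_n\sum_kc_{n,k}<\infty$ and $\sum_k|c_{n,k+1}-c_{n,k}|\to0$. Then*
$$\sum_kc_{n,k}\big(\mathsf E[\zeta_{k+1}\zeta_{k+1}^\top\mid\mathcal F_k]-\Sigma\big)\to0\quad\text{in }L_1.$$

*Proof.* Write $Y_k\approx Y_k'$ if $\sum_kc_{n,k}(Y_k-Y_k')\to0$ in $L_1$. The hypotheses imply $\max_kc_{n,k}\to0$. So sequences tending to zero in $L_1$ are $\approx0$, and so are martingale differences bounded in $L_2$. By summation by parts, the increments of an $L_1$-bounded sequence are also $\approx0$. Hence, whenever $|g|^2\le Cv$,
$$P_{\theta_k}g(\Phi_k)\approx g(\Phi_{k+1})\approx g(\Phi_k). \tag{14}$$

For such $g$ we claim that $g(\Phi_k)\approx\pi_0(g)$. By (3), truncating $g$ at level $K$ changes each side by at most $C/K$ in $L_1$, so we may assume $g$ is bounded. Then (4) and (5) give $\hat g$ with $|\hat g|\le C(1+V)$ and $\hat g-P_0\hat g=g-\pi_0(g)$. By (14), (H4) and part (a),
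$$g(\Phi_k)-\pi_0(g)\approx(P_{\theta_k}-P_0)\hat g(\Phi_k)\approx0.$$

Finally, the conditional covariance of $\zeta_{k+1}$ is
$$P_{\theta_k}(h_{\theta_k}h_{\theta_k}^\top)(\Phi_k)-(\psi_{\theta_k}\psi_{\theta_k}^\top)(\Phi_k).$$
By Lemma 1, part (a) and Hölder's inequality, replacing $h_{\theta_k},\psi_{\theta_k}$ by $h_0,\psi_0$ causes an error tending to zero in $L_1$. Now apply (14) and the claim. ∎

### Proof of (b)

Fix $T$. For a starting index $n$, put $t_k=\tau_k-\tau_n$ and
$$S^n(t)=\sum_{k\ge n:\ t_{k+1}\le t}\sqrt{a_k}\,\zeta_{k+1}.$$
Sums and maxima below range over $k\ge n$ with $t_k\le T$. Constants may depend on $T$, and limits are as $n\to\infty$. We have $\sum a_k\le T+1$ and $\sum a_k^2\to0$. By (1), Lemma 5 applies to the weights $a_k\mathbf 1\{k\ge n,\ t_{k+1}\le t\}$. Therefore $S^n\Rightarrow\Sigma^{1/2}B$.

Put $w_k=y_k/\sqrt{a_k}$. By (1) and (13),
$$w_{k+1}=w_k+a_kFw_k+\sqrt{a_k}\,\zeta_{k+1}+o_2(a_k).$$
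Let $w(t)=w_k$ on $[t_k,t_{k+1})$. Summing gives
$$w(t)=w_n+\int_0^tFw(r)\,dr+S^n(t)+o_{\mathsf P}(1),$$
uniformly on $[0,T]$. The last incomplete step is negligible because $\mathsf E\max a_k^2|w_k|^2\le C\sum a_k^2$. Solving this linear equation gives, again uniformly,
$$w(t)=e^{Ft}w_n+\Lambda S^n(t)+o_{\mathsf P}(1),\qquad \Lambda S(t):=S(t)+\int_0^tFe^{F(t-r)}S(r)\,dr. \tag{15}$$
The map $\Lambda$ is continuous in the uniform norm, so $\Lambda S^n\Rightarrow\Lambda(\Sigma^{1/2}B)=X$.

Now consider $\vartheta_k=\phi_{t_k}(\theta_n)$. We have $|\phi_t(\theta_n)|\le C|\theta_n|$ for $t\le T+1$, and $a_n\le Ca_k$ by (1). Thus $\vartheta_k=O_2(\sqrt{a_k})$, and
$$|\vartheta_{k+1}-(I+a_kA)\vartheta_k|\le Ca_k^2|\theta_n|+Ca_k|\theta_n|^2=O_2(a_k^2).$$
This is (13) without the noise. So (15), without its $\Lambda S^n$ term, holds for $\vartheta_k/\sqrt{a_k}$ with initial value $\theta_n/\sqrt{a_n}$.

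Subtract the two formulas and use
$$\mathsf E\max|y_k-\theta_k|^4/a_k^2\le C\sum a_k^2\to0.$$
We obtain $(\theta_k-\vartheta_k)/\sqrt{a_k}=\Lambda S^n(t)+o_{\mathsf P}(1)$, uniformly over $t\in[t_k,t_{k+1})\cap[0,T]$. Since $a_k/\alpha_k\to1$, $T$ is arbitrary and $X$ is continuous, the linear interpolation $Z^n$ also converges to $X$. ∎

### Proof of (c)

Fix $T$. Given $k$, take the least $n$ with $t_k=\tau_k-\tau_n\le T$. As $k\to\infty$, we have $n\to\infty$ and $t_k\to T$. By (15) and part (a),
$$w_k-e^{Ft_k}w_n\Rightarrow X(T),\qquad \limsup_k\|e^{Ft_k}w_n\|_{L_2}\le C\|e^{FT}\|,$$
where this $C$ is independent of $T$.

As $T\to\infty$, we have $e^{FT}\to0$ and $X(T)\Rightarrow N(0,\Sigma_\Theta)$. Here $\Sigma_\Theta=\int_0^\infty e^{Ft}\Sigma e^{F^\top t}dt$ is the unique solution of the stated Lyapunov equation. Testing against bounded Lipschitz functions gives $w_k\Rightarrow N(0,\Sigma_\Theta)$. Finally, $z_k-w_k\to0$ in $L_2$, and part (a) supplies uniform integrability for functions of polynomial growth. ∎

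### Proof of (d)

Divide (13) by $a_k$ and sum. Since $y_k-\theta_k=O_2(a_k)$,
$$A\sum_{k=1}^n\theta_k+\sum_{k=1}^n\zeta_{k+1}=\frac{y_{n+1}}{a_n}-\frac{y_1}{a_1}-\sum_{k=2}^n\Big(\frac1{a_k}-\frac1{a_{k-1}}\Big)y_k+O_2\Big(\sum_{k=1}^na_k\Big).$$
As $y_k=O_2(k^{-\rho/2})$, the right side is $O_2(n^{\rho/2}+n^{1-\rho})=o_2(\sqrt n)$. Hence
$$\bar z_n=-A^{-1}n^{-1/2}\sum_{k=1}^n\zeta_{k+1}+o_2(1).$$
Apply Lemma 5 with weights $n^{-1}\mathbf 1\{1\le k\le nt\}$. The martingale limit theorem gives the weak limit. Orthogonality of the increments and the $L_1$ convergence in Lemma 5 give the limit of the second moments. ∎

## 7. Almost sure convergence under (V4)

The same lemmas give Theorem 1 of [1], which uses a weaker drift condition. That theorem assumes $L^8\le Cv$; here $L^4\le Cv$ suffices.

**Theorem C.** *Assume (H1), (H2), (H5) and $\sum\alpha_n^2<\infty$. Replace (H3) by $P_\theta v\le(1-\delta)v+bs$, with $v\ge1$ and $0<\delta<1$. Assume (H4) with $L\le Cv^{1/4}$ and $H=v^{1/4}$. If $\theta^*$ is globally asymptotically stable for the mean flow, then $\theta_n\to\theta^*$ almost surely.*

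*Proof.* The bounds (3) hold with $1-\delta$ in place of $\frac12$. By concavity, $P_\theta v^{1/4}\le(1-\delta)^{1/4}v^{1/4}+Cs$. The proof of Lemma 1 therefore gives $Gv\le Cv$ and $Gv^{1/4}\le Cv^{1/4}$, and yields both bounds of that lemma with weight $v^{1/4}$.

So (6) and the first inequality of (7) hold, with $\sup_n\mathsf E\xi_n^2<\infty$. With $\sigma_n=\mathsf E[\xi_{n+1}^2\mid\mathcal F_n]$, it follows that
$$\sum_n a_n^2(\xi_{n+1}^2+\sigma_n)<\infty\quad\text{a.s.} \tag{16}$$
In particular, $|y_n-\theta_n|=o(1+|\theta_n|)$ almost surely.

Take the gauge $u$ for $\bar f_\infty$, as in the proof of Theorem A. Put $U=(u-K)_+^2$, with $K$ so large that $\nabla U\cdot\bar f\le0$ everywhere. The gradient of $U$ is Lipschitz and vanishes at $0$, so (9) holds with $p=2$. Thus
$$\mathsf E[1+U(y_{n+1})\mid\mathcal F_n]\le(1+\beta_n)(1+U(y_n)),\qquad \beta_n=\frac{Ca_n^2\sigma_n(1+|\theta_n|)^2}{1+U(y_n)}.$$
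The ratio $(1+|\theta_n|)^2/(1+U(y_n))$ is almost surely bounded, so $\sum\beta_n<\infty$ by (16). The nonnegative supermartingale $(1+U(y_n))/\prod_{k<n}(1+\beta_k)$ converges. Hence $y_n$ and $\theta_n$ are almost surely bounded.

By (16) again, the martingale $\sum a_n\zeta_{n+1}$ has summable conditional variances and so converges. The series $\sum a_n^2r_{n+1}$ converges absolutely.

We finish with the classical Kushner–Clark lemma [16, Theorem 2.3.1]. It says that a bounded sequence satisfying $y_{n+1}=y_n+a_n\bar f(y_n)+e_n$ tends to the globally asymptotically stable equilibrium of the Lipschitz field $\bar f$, provided $a_n\to0$, $\sum a_n=\infty$ and $\sum e_n$ converges. So $y_n\to\theta^*$, and therefore $\theta_n\to\theta^*$. ∎
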